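\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The extension theorem for moment functionals]
{A short proof of Schm\"udgen's extension theorem for moment functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schm\"udgen, a linear functional on $\R[x_1,\dots,x_d]$ has a
representing measure if and only if it extends positively to the algebra
obtained by adjoining the functions $x_kx_l/\|x\|^2$. A direct proof is given.
It replaces the fibre theorem by an explicit average over the lines through the
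origin and uses no Positivstellensatz. The theorems of Stochel and Szafraniec
and of Bisgaard on the complex moment problem follow.
\end{abstract}

\maketitle

\noindent\textbf{Key words:} moment problem, sums of squares, Hilbert's identity

\section{Introduction}

This note is about the existence of solutions to the moment problem on $\R^d$.
For $d\geq 2$ a linear functional on the polynomials can be nonnegative on all
squares and yet have no representing measure. K.~Schm\"udgen showed that such a
measure exists precisely when the functional extends positively to the algebra
generated by the polynomials and the functions $x_kx_l/\|x\|^2$. This extension
theorem is the main result of \cite{schm14} (Theorem~7 there; see also
\cite{schm17}). The case $d=2$ is due to J.~Stochel and F.~H.~Szafraniec
\cite{ss}.

Schm\"udgen transfers his fibre theorem \cite{schm03} to finitely generated
algebras, finds the characters of the enlarged algebra, and then examines the
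fibres. The difficulty lies in the fibre theorem. Even its elementary proof, by
T.~Netzer \cite{netzer} (see also \cite[Chapter~4]{marshall}), depends on the
Krivine--Stengle Positivstellensatz. One could instead pass to polar coordinates
and appeal to results on cylinders with compact cross-section \cite{km},
\cite{powers}, \cite[Section~11]{schsch}. These in turn rest on
Positivstellens\"atze for compact sets.

We prove the extension theorem (Theorem~\ref{extension}) without any of these
tools. On a line through the origin a nonnegative polynomial $p$ is a sum of two
squares. We average these restrictions over all lines, with weights that are
squares in the enlarged algebra. The averages turn out to be polynomials of
degree at most $\deg p$, and they converge to $p$ (Lemma~\ref{average}). So a
functional with a positive extension is nonnegative at $p$, and Haviland's
theorem supplies the measure. Lemma~\ref{average} and the proof of
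Theorem~\ref{extension} make up the whole argument. Afterwards we recover the
other applications of the fibre theorem in \cite{schm14}
(Proposition~\ref{mp} and Theorems~\ref{stochel} and~\ref{twosided}). The fibre
theorem itself, which is far more general, is not reproved.

The closest earlier argument is B.~Reznick's proof \cite{reznick} that a positive
definite form becomes a sum of squares on multiplication by a power of $\|x\|^2$;
see \cite{ff}, \cite{mnr} for later developments. The idea of differentiating
Hilbert's identity (\ref{hilbert}) is taken from there, and on forms our average
is a constant multiple of Reznick's operator. His theorem does not apply
directly, because homogenization leads to the denominator $1+\|x\|^2$, as in the
work of M.~Putinar and F.-H.~Vasilescu \cite{pv}. What we add is to evaluate $p$
at the orthogonal projection of $x$ onto a variable line. This treats all
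homogeneous parts of $p$ at once and keeps positivity visible, and the operator
never has to be inverted.

We use the following notation. Let $d\geq 1$ and $\R[x]=\R[x_1,\dots,x_d]$. The
Euclidean scalar product and norm are $\ip{x}{u}$ and $\|x\|$, the unit sphere of
$\R^d$ is $S$, and $\sigma$ is the orthogonally invariant probability measure on
$S$. A linear functional $L$ on an algebra of real or complex functions is
\emph{positive} if $L(|f|^2)\geq 0$ for every $f$ in the algebra. It is a
\emph{moment functional} if there is a positive Borel measure $\mu$ on the
underlying set such that every $f$ is integrable and $L(f)=\int f\,d\mu$.

Two classical facts are taken for granted. A nonnegative polynomial in one real
variable is a sum of two squares, as one sees by factoring it over $\C$. The
other is \emph{Haviland's theorem} \cite{haviland}, \cite[Chapter~3]{marshall},
which the approaches above need as well: if $K\subseteq\R^m$ is closed and a
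linear functional on $\R[x_1,\dots,x_m]$ is nonnegative at every polynomial that
is nonnegative on $K$, then it is given by integration against a positive Borel
measure on $K$.

\section{An average over lines}

Put $c_n:=\int_S u_1^{2n}\,d\sigma(u)>0$ for $n\in\N$. The invariance of $\sigma$
gives Hilbert's identity
\begin{align}\label{hilbert}
\int_S \ip{x}{u}^{2n}\,d\sigma(u)=c_n\|x\|^{2n},\qquad x\in\R^d.
\end{align}
For $p\in\R[x]$ and $x\neq 0$ we define
\begin{align}\label{pn}
p_n(x):=\frac{1}{c_n}\int_S w_u(x)^n\,p\big(\ip{x}{u}u\big)\,d\sigma(u),
\qquad\text{where}\quad w_u(x):=\frac{\ip{x}{u}^2}{\|x\|^2}.
\end{align}

\begin{lem}\label{average}
The linear map $p\mapsto p_n$ sends the space of forms of degree $k$ into itself,
for every $k\geq 0$. For each $p\in\R[x]$ the coefficients of the polynomial
$p_n$ tend to those of $p$ as $n\to\infty$.
\end{lem}

\begin{proof}
We may assume that $p=x^\alpha$ with $|\alpha|=k$. Applying $\partial^\alpha$ to
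(\ref{hilbert}), with $n+k$ in place of $n$, we get
\[
c_n\|x\|^{2n}p_n(x)=\int_S u^\alpha\ip{x}{u}^{2n+k}\,d\sigma(u)
=\frac{(2n+k)!}{(2n+2k)!}\,c_{n+k}\,\partial^\alpha\|x\|^{2n+2k}.
\]
Each of the $k$ differentiations removes at most one factor $\|x\|^2$. Hence the
right-hand side is $\|x\|^{2n}$ times a form of degree $k$. This is the first
assertion.

Now fix $x\neq 0$ and $0<\delta<1$. By (\ref{hilbert}),
$c_n^{-1}w_u(x)^n\,d\sigma(u)$ is a probability measure on $S$. The mass it gives
to $\{u: w_u(x)\leq 1-\delta\}$ is at most
\[
\frac{(1-\delta)^n}{c_n}\leq
\frac{(1-\delta)^n}{(1-\delta/2)^n\,\sigma(\{u: u_1^2>1-\delta/2\})}
\longrightarrow 0 .
\]
For all other $u\in S$ we have
$\|x-\ip{x}{u}u\|^2=(1-w_u(x))\|x\|^2<\delta\|x\|^2$. Since $\delta$ is arbitrary
and $p$ is continuous and bounded on the ball of radius $\|x\|$, it follows that
$p_n(x)\to p(x)$. The forms of degree $k$ make up a finite-dimensional space, so
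pointwise convergence on $\R^d\setminus\{0\}$ implies convergence of the
coefficients.
\end{proof}

\section{The extension theorem}

Let $\cA$ be the real algebra of functions on $\R^d\setminus\{0\}$ generated by
$\R[x]$ and
\[
f_{kl}(x):=\frac{x_kx_l}{\|x\|^2},\qquad k,l=1,\dots,d.
\]
It contains the weights $w_u=\sum_{k,l}u_ku_lf_{kl}$ of (\ref{pn}).

\begin{thm}[Schm\"udgen]\label{extension}
A linear functional $L$ on $\R[x]$ is a moment functional on $\R^d$ if and only
if it is the restriction of a positive linear functional $\cL$ on $\cA$.
\end{thm}

\begin{proof}
Suppose that $\cL$ exists. Let $p\in\R[x]$ be nonnegative on $\R^d$ and let $n$
be even. For each $u\in S$ the polynomial $t\mapsto p(tu)$ is a sum of two squares
in $\R[t]$. Substituting $t=\ip{x}{u}$, we see that
\[
F_u(x):=w_u(x)^n\,p\big(\ip{x}{u}u\big)
\]
is a sum of two squares in $\cA$, so $\cL(F_u)\geq 0$. Moreover, $F_u$ is a
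polynomial in $u$ with coefficients in $\cA$. Thus $\cL$ commutes with integration
over $u$ by linearity alone, and
\[
L(p_n)=\cL(p_n)=\frac{1}{c_n}\int_S\cL(F_u)\,d\sigma(u)\geq 0 .
\]
By Lemma~\ref{average}, the $p_n$ have degree at most $\deg p$ and converge
coefficientwise to $p$. Hence $L(p)\geq 0$, and $L$ is a moment functional by
Haviland's theorem.

For the easy converse we follow \cite{schm14}. Let $\mu$ represent $L$. Since
$|f_{kl}|\leq 1$, every $f\in\cA$ is bounded in modulus by a polynomial. Since the
$f_{kl}$ are constant on the punctured $x_1$-axis, $f(t,0,\dots,0)$ is a
polynomial in $t$. Therefore
\[
\cL(f):=\mu(\{0\})\lim_{t\to 0}f(t,0,\dots,0)+\int_{\R^d\setminus\{0\}}f\,d\mu
\]
is defined for all $f\in\cA$. This functional is linear, nonnegative on squares,
and equal to $L$ on $\R[x]$.
\end{proof}

In \cite{schm14} the extension theorem is deduced from an integral representation
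of $\cL$ itself (Theorem~6 there). We did not need that representation, but the
same average yields it.

\begin{prop}\label{mp}
Let $\cL$ be a positive linear functional on $\cA$. Then there are positive Borel
measures $\nu_0$ on $S$ and $\nu_1$ on $\R^d\setminus\{0\}$ such that, for every
real polynomial $g$ in $d+d^2$ variables,
\[
\cL\big(g(x,(f_{kl}))\big)=\int_S g\big(0,(u_ku_l)\big)\,d\nu_0(u)
+\int_{\R^d\setminus\{0\}}g\big(x,(f_{kl}(x))\big)\,d\nu_1(x).
\]
\end{prop}

\begin{proof}
Let $V_j$ be the span of the monomials of degree at least $2j$. Then $\cA$ is the
increasing union of the spaces $\|x\|^{-2j}V_j$. Suppose that $f=\|x\|^{-2j}p$,
with $p\in V_j$, is nonnegative. Then $q(t,u):=t^{-2j}p(tu)$ is a nonnegative
polynomial, and
\[
\|x\|^{-2j}p_n(x)=\frac{1}{c_n}\int_S w_u(x)^{n+j}\,q\big(\ip{x}{u},u\big)\,d\sigma(u).
\]
As in the preceding proof, $\cL$ is nonnegative at this function when $n+j$ is
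even. By Lemma~\ref{average}, $p_n\to p$ within a finite-dimensional subspace of
$V_j$. Hence $\cL(f)\geq 0$.

Haviland's theorem now represents $g\mapsto\cL(g(x,(f_{kl})))$ by a measure on the
closed set $\{(tu,(u_ku_l)): t\in\R,\ u\in S\}$. The part $t\neq 0$ of this set is
the graph of $(f_{kl})$ over $\R^d\setminus\{0\}$, and it gives $\nu_1$. The part
$t=0$ is homeomorphic to $S/\{\pm1\}$, and we take for $\nu_0$ the symmetric lift
of the measure on it.
\end{proof}

\section{Application to complex moment sequences}\label{complex}

Let $\C\cN_+$ be the complex span of the functions $z^m\bar z^n$ on
$\C\setminus\{0\}$, where $m,n\in\Z$ and $m+n\geq 0$. As observed in
\cite{schm14}, the case $d=2$ of Theorem~\ref{extension} is the following result
of \cite{ss}.

\begin{thm}[Stochel--Szafraniec]\label{stochel}
The moment functionals on $\C[z,\bar z]$ are exactly the restrictions of the
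positive linear functionals on $\C\cN_+$.
\end{thm}

\begin{proof}
The algebra $\C\cN_+$ is generated by $z$, $z/\bar z$ and their conjugates. With
$z=x_1+ix_2$ we have $z/\bar z=f_{11}-f_{22}+2if_{12}$ and $f_{11}+f_{22}=1$, so
$\C\cN_+=\cA+i\cA$. For $a,b\in\cA$ we have $4a=(a+1)^2-(a-1)^2$ and
$|a+ib|^2=a^2+b^2$. Hence the positive functionals on $\cA+i\cA$ are the
complex-linear extensions of the positive functionals on $\cA$, and
Theorem~\ref{extension} applies.
\end{proof}

\section{Application to two-sided moment sequences}

Let $\cB$ be the real algebra of functions on $\R^d\setminus\{0\}$ generated by
$\R[x]$ and $\|x\|^{-2}$. It contains $\cA$.

\begin{thm}\label{twosided}
Every positive linear functional $\cL$ on $\cB$ is a moment functional on
$\R^d\setminus\{0\}$.
\end{thm}

\begin{proof}
A nonnegative $f\in\cB$ can be written as $\|x\|^{-4j}p$ with a nonnegative
polynomial $p$. Since $\|x\|^{-4j}$ is a square in $\cB$, the functional
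$a\mapsto\cL(\|x\|^{-4j}a)$ is positive on $\cA$. So $\cL(f)\geq 0$ by
Theorem~\ref{extension}. Now apply Haviland's theorem to
$g\mapsto\cL(g(x,\|x\|^{-2}))$ and the closed set
$\{(x,y)\in\R^{d+1}: y\|x\|^2=1\}$, and project the resulting measure to
$\R^d\setminus\{0\}$.
\end{proof}

For $d=2$ we have $\cB+i\cB=\C[z,\bar z,z^{-1},\bar z^{-1}]$, because
$z^{-1}=\bar z\,\|x\|^{-2}$. Complexifying as in Section~\ref{complex}, we obtain
the theorem of T.~M.~Bisgaard \cite{bisgaard}: every positive linear functional on
this algebra has a representing measure on $\C\setminus\{0\}$.

\end{document}
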